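\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}
\newcommand{\DD}{\mathcal D}
\newcommand{\UU}{\mathcal U}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathfrak N}
\newcommand{\PP}{\mathfrak P}
\newcommand{\Sch}{\mathbf S}
\newcommand{\Der}{\mathsf D}
\newcommand{\TT}{\mathbb T}
\newcommand{\fib}[1]{\langle #1\rangle}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Regularity of symmetric ideals]{Regularity of homogeneous ideals fixed by permutations of the variables}
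\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{I_n\}$ be a chain of homogeneous ideals in polynomial rings with $c\times n$ variables over a field of characteristic zero, stable under permutations of the columns. We prove that $\reg(I_n)=Wn+O(1)$ for an integer $W$. This establishes the regularity conjecture of Le, Nagel, Nguyen and R\"omer up to a bounded error for all such chains, with no monomial or multigrading hypothesis. We also show that the Betti tables of such a chain need not have a limit shape.
\end{abstract}

\maketitle

\section{Introduction}

A chain of ideals that is compatible with the symmetric groups is finitely generated up to symmetry, so one expects its homological invariants to follow simple patterns. Le, Nagel, Nguyen and R\"omer \cite{LNNR} conjectured that the Castelnuovo--Mumford regularity along such a chain is eventually linear. Murai \cite{Mu} and Raicu \cite{Ra} proved this for monomial ideals in one row of variables. Murai deduced it from a description of the Betti table as a union of line segments, and asked what remains true for arbitrary homogeneous ideals and several rows \cite[Question 5.5]{Mu}. We show that linear growth of the regularity survives, and that the description of the table does not.

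Let $\kk$ be a field of characteristic zero, $B=\kk[x_1,\dots,x_c]$, and
\[
S_n=B^{\otimes n}=\kk[x_{i,j}:1\le i\le c,\ 1\le j\le n].
\]
A {\bf symmetric chain} is a sequence of homogeneous ideals $I_n\subset S_n$ such that every injection $[m]\to[n]$, acting on the column index $j$, sends $I_m$ into $I_n$. For example, take $I_n=\mathcal I\cap S_n$ for an $\mathfrak S_\infty$-stable homogeneous ideal $\mathcal I$. For an ideal $J$ of $B$, let $J^{(n)}\subset S_n$ be the sum of the copies of $J$ in the $n$ columns. If $J$ is homogeneous, then $\reg(S_n/J^{(n)})=n\reg(B/J)$.

Here is a simple example. Let $c=1$ and let $I_n$ be generated by the cubics $x_ix_j(x_i-x_j)$. The Eagon--Northcott complex gives
\[
\beta_{i,i+j}(S_n/I_n)=\binom n{i+1}\qquad(2\le j\le i+1).
\]
The Betti table fills a triangle, which never happens for monomial ideals in one row. Nevertheless the regularity grows like that of $S_n/(x^2)^{(n)}$. Our main result says that regularity always behaves in this way.

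\begin{theorem}\label{main}
Let $\{I_n\}$ be a symmetric chain of proper homogeneous ideals. There are integers $W\ge0$ and $C$ such that
\[
Wn-C\le \reg(S_n/I_n)\le Wn+C\qquad\text{for all }n.
\]
Moreover, there are an extension field $K$ of $\kk$ and a homogeneous ideal $J\subset K\otimes B$ such that $W=\reg((K\otimes B)/J)$ and $I_n\subset J^{(n)}$ for all $n$.
\end{theorem}

\begin{corollary}
For every symmetric chain of proper ideals that is not zero, the limit $\lim_{n\to\infty}\reg(I_n)/n$ exists and is an integer. If it is zero, then $\reg(I_n)$ is bounded.
\end{corollary}

The conjecture in \cite{LNNR} asks for an eventually constant error term, and it is also posed in positive characteristic and for chains that are only stable under increasing maps. We do not treat these points.

Theorem \ref{main} cannot be deduced from a description of the shape of the Betti table, because in general there is no such shape.

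\begin{theorem}\label{wild}
Let $P\in\mathbb Z[m_1,\dots,m_s]$ with $s\geq1$, and let
\[
Y=\{m_1+\dots+m_s: m\in\mathbb Z_{\ge0}^s,\ P(m)=0\}.
\]
There are a symmetric chain with $c=2$ and integers $j_0,C$ such that, whenever $j\ge0$ and $n+j+C\le i\le 2n-C$,
\[
\beta_{i,i+j}(I_n)\ne0\iff j-j_0\in Y\cup(Y-1).
\]
\end{theorem}

For $P=m_1^2-2m_2^2-1$, the set $Y=\{1,5,29,169,\dots\}$ grows geometrically. The sets of nonzero positions of the Betti tables, rescaled by $1/n$, then do not converge. Indeed, for $y\in Y$ they approach the point $(7/4,1/2)$ along $n=2y$ and stay away from it along $n=4y$.

A linear upper bound for the regularity was proved in \cite{LNNR}, so the content of Theorem \ref{main} is the matching lower bound. Besides \cite{Mu,Ra,MR}, eventual linearity is known for edge ideals \cite{HNT}, for some other monomial chains \cite{LNNR,LN}, and for $\mathrm{GL}_n$-equivariant modules \cite{SS,Ga}. See \cite{HKL} for a recent account. To our knowledge, even the existence of $\lim\reg(I_n)/n$ was not known in general.

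Ganapathy \cite{Ga} proposed to approach the conjecture through derived categories. Our generators (Lemma \ref{gen}) and the use of derivatives to find them are modelled on work of Sam and Snowden \cite{SS} and of Nagpal, Snowden and Yu \cite{NSY}. A related generic description of symmetric schemes appears in \cite{DEF}. Lemmas \ref{nil} and \ref{local} adapt the nilpotence arguments of Hopkins, Neeman and Thomason \cite{Ho,Ne,Th}. Their setting has duals and ours does not. We use Schur functors in place of duals, following Deligne's way of measuring ranks \cite{De}. The final step uses an extremal Betti number in the sense of \cite{BCP}.

In Section 2 we introduce operations on chains of modules and their fibers. In Section 3 we state the key proposition and prove both theorems. Section 4 proves the key proposition, and Section 5 lists some questions.

\section{Preliminary}

\subsection{Modules}
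For a finite set $T$ put $S_T=B^{\otimes T}$. We write $\mm$ for the graded maximal ideal of any of these rings. A {\bf module} $E$ is an FI-module over these rings. It consists of $S_T$-modules $E(T)$ and $S_T$-linear maps $E(T)\to E(T')$, functorial in injections $T\to T'$. Submodules of finitely generated modules are finitely generated, also with coefficients in any noetherian $\kk$-algebra \cite[Theorem 6.15]{NR}. The {\bf free} modules $T\mapsto\bigoplus_{[g]\hookrightarrow T}S_T$ are projective. A symmetric chain gives a cyclic module $S/I$.

Put $(\Sigma^mE)(T)=E(T\sqcup[m])$. The {\bf insertion} of $f\in S_m$ is the map $E\to\Sigma^mE$ obtained by applying the structure map and then multiplying by $f$ in the new columns.

Let $\DD$ be the derived category of complexes of graded modules with bounded, finitely generated homology. For $N\in\DD$ put
\[
r_N(n)=\max\{j:\Tor_i^{S_n}(N([n]),\kk)_{i+j}\ne0\text{ for some }i\}.
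\]
Fix an integer $W$. We call $N$ {\bf small} if $r_N(n)\le(W-1)n+C$ for some $C$ and all $n$. Small objects form a thick subcategory, that is, a triangulated subcategory closed under summands. A morphism is {\bf zero modulo} a thick subcategory if it is zero in the Verdier quotient, or equivalently if it factors through an object of the subcategory. Morphisms in graded categories are homogeneous, and we suppress shifts of the internal degree.

\subsection{Operations}
A {\bf right module} $\Theta$ assigns a graded $S_T$-module $\Theta(T)$ to each finite set $T$, and an $S_T$-linear map $\Theta(T')\to\Theta(T)$ to each injection $T\to T'$, functorially. Right modules have an exact symmetric tensor product
\[
(\Theta\otimes\Theta')(T)=\bigoplus_{T=T_1\sqcup T_2}\Theta(T_1)\otimes_\kk\Theta'(T_2).
\]
Its unit $\one$ is $\kk$ at $\emptyset$ and zero elsewhere. We write $\Theta^m$ and $\sigma^m$ for tensor powers of objects and morphisms. The right module $h_m(T)=\bigoplus_{T\hookrightarrow[m]}S_m$ represents $\Theta\mapsto\Theta([m])$, so it is projective. We have $h_0=\one$ and $h_m=h_1^m$. For an $S_m$-module $G$ put $[G]=G\otimes_{S_m}h_m$. This is exact in $G$.

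An {\bf operation} is a complex of right modules with finite-dimensional total homology. Operations form a full tensor subcategory $\UU$ of the derived category of right modules. An operation is {\bf pure of width $m$} if it is a summand of $[G]$ for a bounded complex $G$ of finite-dimensional graded $S_m$-modules. Tensor products of pure operations are pure. Put $\kappa=[B/\mm]$. A {\bf section} of $\Theta$ is a morphism $\one\to\Theta$, that is, a homogeneous element of $H_0(\Theta(\emptyset))$.

A pure operation of width $m$ lies in the thick subcategory generated by $\kappa^m$. Moreover, $\one,\kappa,\kappa^2,\dots$ generate $\UU$. Indeed, let $\Theta$ be a finite-dimensional right module, and let $m$ be maximal with $G=\Theta([m])\ne0$. Then $[G]_{\mathfrak S_m}\to\Theta$ is an isomorphism on sets of size at least $m$, and we can use induction on $m$. In particular, every operation is represented by a bounded complex $P$ of finitely generated projective right modules.

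A morphism $h_m\to h_{m'}$ is an element of $\bigoplus_{[m]\hookrightarrow[m']}S_{m'}$, so it defines a natural transformation $\Sigma^m\to\Sigma^{m'}$. Replacing each $h_m$ in $P$ by $\Sigma^mN$ gives a complex $\Theta N$. This is exact in both variables, and $(\Theta\otimes\Theta')N=\Theta(\Theta'N)$. The complex $\kappa N$ is the Koszul complex of $\Sigma N$ in the new column. Hence $\kappa N\in\DD$ and
\begin{equation}\label{kappa}
r_{\kappa N}(n)=r_N(n+1).
\end{equation}
It follows that $\UU$ acts on $\DD$ and preserves small objects. It also follows that, for $A$ pure of width $m$, there is a constant $C$ with
\begin{equation}\label{pure}
r_{AN}(n)\le r_N(n+m)+C\qquad\text{for all }n.
\end{equation}

\begin{lemma}\label{ghost}
Let $N'\to N\to N''$ be a triangle, and let $\sigma:\Theta_1\to\Theta_0$ and $\sigma':\Theta_2\to\Theta_1$ be morphisms in $\UU$. If the induced map $\Theta_1N'\to\Theta_0N$ is zero and $\sigma'N''=0$, then $(\sigma\circ\sigma')N=0$.
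\end{lemma}

\begin{proof}
The map $\sigma'N$ lifts to $\Theta_1N'$.
\end{proof}

The same holds in Verdier quotients by subcategories stable under $\UU$. It applies to tensor products of morphisms too, since $\sigma\otimes\sigma'=(\sigma\otimes1)\circ(1\otimes\sigma')$.

The {\bf derivative} of a right module is $(\Der\Theta)(T)=\Theta(T\sqcup\{*\})$. The functor $\Der$ is exact, preserves projectives and operations, and satisfies the Leibniz rule for $\otimes$.

\subsection{Points}
A {\bf point} is a pair $\eta=(K,J)$, where $K$ is an extension field of $\kk$ and $J\subset K\otimes B$ is an ideal, not necessarily homogeneous. Put $Q=(K\otimes B)/J$. Replacing each $h_m$ in $P$ by $Q^{\otimes m}$ gives the {\bf fiber} $\Theta\fib\eta$, a complex of $K$-vector spaces with finite-dimensional homology. Taking fibers is an exact symmetric monoidal functor, and $[G]\fib\eta=G\otimes^L_{S_m}Q^{\otimes m}$. We say that an operation or a morphism {\bf vanishes at $\eta$} if it is zero on the homology of the fibers. The words injective and surjective at $\eta$ are used in the same way.

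We will use the following consequence of the Artin--Rees lemma. For $i>0$ and any $d$, the map
\begin{equation}\label{AR}
\Tor_i^{S_m}(S_m/\mm^{d'},Q^{\otimes m})\to\Tor_i^{S_m}(S_m/\mm^{d},Q^{\otimes m})
\quad\text{is zero for }d'\gg d.
\end{equation}

\begin{lemma}\label{trunc}
Let $P$ represent $\Theta$ as above, and let $P^{<d}=P/P_{\ge d}$ be its truncation in internal degree. Let $P^{<d}_\eta$ be obtained by applying $H_0(-\fib\eta)$ to each term. For $d'\gg d\gg0$, the map $P\to P^{<d}$ is a quasi-isomorphism, and $H(\Theta\fib\eta)$ maps isomorphically onto the image of $H(P^{<d'}_\eta)\to H(P^{<d}_\eta)$.
\end{lemma}

\begin{proof}
The first claim holds because $P$ is exact in large degrees. The terms of $P^{<d}$ are summands of sums of right modules $[S_m/\mm^e]$. By \eqref{AR}, the maps $H(P^{<d}\fib\eta)\to H(P^{<d}_\eta)$ therefore form an isomorphism of pro-systems. The first system is eventually constant.
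\end{proof}

Note that the terms of $P^{<d}_\eta$ are spanned over $K$ by the images of homogeneous elements of $P^{<d}(\emptyset)$.

\subsection{Schur functors}
Schur functors $\Sch_\lambda$ act on $\UU$, commute with taking fibers, and preserve pure operations. We write $(b^a)$ for the rectangle with $a$ rows of length $b$. We need two standard facts; see \cite[\S1]{De}.

First, suppose the homology of a complex $V$ has even dimension $a$ and odd dimension $b$. Then $\Sch_\lambda V$ is exact if and only if $\lambda$ contains $((b+1)^{a+1})$. Call two points {\bf equivalent} if the same operations vanish at both. At equivalent points, each operation has homology of the same total dimension. Taking cones, we see that the same morphisms vanish at both.

Second, a triangle $\Theta'\to\Theta\to\Theta''$ gives a finite filtration of $\Sch_\lambda\Theta$. Its quotients are sums of terms $\Sch_\mu\Theta'\otimes\Sch_\nu\Theta''$, given by the Littlewood--Richardson rule and ordered by $|\nu|$. Let $\delta$ be a section of $\Theta$ with cone $\Theta_\delta$, and let $a,b\ge1$. Apply this to $\one\to\Theta\to\Theta_\delta$ and to $\Theta\to\Theta_\delta\to\one[1]$. The first step of the first filtration and the last quotient of the second give morphisms
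\begin{equation}\label{ab}
\alpha:\Sch_{(b^{a-1})}\Theta_\delta\to\Sch_{(b^a)}\Theta,\qquad
\beta:\Sch_{(b^a)}\Theta_\delta\to(\Sch_{((b-1)^a)}\Theta)[a].
\end{equation}
At a point where $\delta$ does not vanish, the first triangle splits, so $\alpha$ is injective. At a point where $\delta$ vanishes, the second triangle splits, so $\beta$ is surjective.

\section{Main results}

The next proposition says that, after applying a suitable pure operation and discarding small objects, any object that is not small behaves as if it were concentrated at one point.

\begin{proposition}\label{key}
Let $M\in\DD$ be not small. There are a point $\eta$ with $\kappa\fib\eta\ne0$ and an integer $\ell\ge1$ with the following property. Let $\sigma_1,\dots,\sigma_s$ be morphisms in $\UU$, each a composite of $\ell$ morphisms that vanish at $\eta$. Then there is a pure operation $A$ such that $AM$ is not small and every $\sigma_i(AM)$ is zero modulo small objects.
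\end{proposition}

We prove it in Section 4. Here we deduce the main theorem from it.

Let $\eta=(K,J)$ be as in the proposition. Since $\kappa\fib\eta\ne0$, we have $Q/\mm Q=K$. Let $Q^*=\mathrm{gr}_\mm Q$, a nonzero graded quotient of $K\otimes B$, and put $w=\reg Q^*$.

\begin{lemma}\label{rec}
There are a pure operation $A$ and a constant $C$ such that $N=AM$ is not small and the following hold for all $n$, with $t=(W-1)n+C$.
\begin{enumerate}
\item[(a)] $r_N(n+1)\le\max\{r_N(n)+w,\,t\}$.
\item[(b)] If $r_N(n)>t$, then $r_N(n+1)\ge r_N(n)+w$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1: a model for $\kappa$.}
Let $(\Lambda_\bullet,\partial)$ be the Koszul resolution of $\kk$ over $B$. Choose homogeneous elements of $\Lambda_p$ whose boundaries form a $K$-basis of the boundaries in $\Lambda_{p-1}\otimes_BQ^*$. Let $L_p$ be their $\kk$-span, and put $V_p=L_p\oplus\partial L_{p+1}$. Then $V_\bullet$ is an exact complex, and $K\otimes V_p$ embeds in $\Lambda_p\otimes_BQ^*$. Choose a graded subspace $H_p\subset\Lambda_p$ with
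\begin{equation}\label{basis}
K\otimes(V_p\oplus H_p)\cong\Lambda_p\otimes_BQ^*.
\end{equation}
Then $H_p$ has the same Hilbert function as $\Tor_p^B(Q^*,\kk)$. Let $p_0$ be the largest $p$ with $(H_p)_{p+w}\ne0$, and put $e=p_0+w$.

For $d>c+w$, put $G_p^d=\Lambda_p/(\Lambda_p)_{\ge d}$ and define right modules
\[
E_p^d=[G_p^d]\big/\big((V_p)_{<d}\otimes\one\big),\qquad C_p^d=E_p^d/(H_p\otimes\one).
\]
The complex $E^d_\bullet$ is quasi-isomorphic to $\kappa$, compatibly with the transition maps that lower $d$. By \eqref{basis}, a basis of $(V_p\oplus H_p)_{<d}$ gives a $K$-basis of $G^d_p\otimes_BQ$. So the homology of $C_p^d\fib\eta$ is $\Tor_{>0}^B(G_p^d,Q)$. By \eqref{AR}, the map $C^{d'}_p\to C_p^d$ vanishes at $\eta$ for $d'\gg d$.

For $v\in(H_{p_0+1})_e$, the section $\partial v$ of $E_{p_0}^d$ vanishes at $\eta$. Indeed, the class of $\partial v$ in $\Lambda_{p_0}\otimes_B Q^*$ is a boundary, so it lies in $K\otimes V_{p_0}$. In degrees greater than $e$, the space $V_{p_0}$ spans all of $\Lambda_{p_0}\otimes_B Q^*$.

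{\bf Step 2: the choice of $A$.}
Choose $c+w<d_0<\dots<d_{2c+3}$ such that each map $C_p^{d_{s+1}}\to C_p^{d_s}$ is a composite of $\ell$ morphisms vanishing at $\eta$. Put $E=E_{p_0}^{d_1}$. For $v$ in a basis of $(H_{p_0+1})_e$, let $\delta_v$ be the section $\partial v$ of $E$. Apply Proposition \ref{key} to these transition maps and to all tensor products of $\ell$ of the $\delta_v$. This gives $A$ and $N=AM$.

Fix $0\ne v_0\in(H_{p_0})_e$, and let $\epsilon$ be the corresponding section of $E$. The connecting morphism $C^{d_1}_{p_0}\to H_{p_0}\otimes\one[1]$ factors through $C^{d_0}_{p_0}$. Hence $\epsilon N$ is a split monomorphism modulo small objects, and so is $\epsilon^\ell N$.

Fix $n$, and put
\[
\TT(\Theta)_{i,j}=\Tor_i^{S_n}((\Theta N)([n]),\kk)_{i+j},\qquad X=\TT(\one),\qquad r=r_N(n).
\]
Connecting maps send position $(i,j)$ to $(i-1,j+1)$. Only finitely many small objects are involved above. We can therefore choose $C$, independently of $n$, so that the following hold in all rows $j\ge t-1$.
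\begin{enumerate}
\item[(i)] The image of $\TT(E_p^{d_{s+1}}[p])\to\TT(E_p^{d_s}[p])$ lies in the image of $(H_p\otimes X)[p]$.
\item[(ii)] On these rows of $X$, the map $\epsilon^\ell$ is injective, and every tensor product of $\ell$ of the $\delta_v$ is zero.
\end{enumerate}

{\bf Step 3: proof of (a).}
Call $p$ {\it inactive} at a position if $(H_p\otimes X)[p]$ is zero there. Write $E_{[a,b]}$ for the subquotient of $E_\bullet$ with terms $E_a,\dots,E_b$. Suppose all $p\in[a,b]$ are inactive at a position in a row $j\ge t-1$. By (i) and the long exact sequences, $b-a+1$ consecutive transition maps kill $\TT(E_{[a,b]})$ at that position.

In rows $j>r+w$ all $p$ are inactive. On $\TT(E_{[0,c]})=\TT(\kappa)$ the transition maps are isomorphisms. Together with \eqref{kappa}, this proves (a).

{\bf Step 4: proof of (b).}
Let $i_0$ be minimal with $X_0=X_{i_0,r}\ne0$. Suppose that $\TT(\kappa)$ is zero at $(i_0+p_0,r+w)$. Let $x\in X_0$, and consider the class of $v_0\otimes x$ in $\TT(E_{p_0}[p_0])$ at this position.

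At this position $\TT(E_{[p_0,c]})$ embeds in $\TT(E_{[0,p_0-1]})_{i_0+p_0-1,\,r+w+1}$, where all $p$ are inactive. Starting at level $d_{2c+3}$, we see that our class maps to zero in $\TT(E_{[p_0,c]})$ at level $d_{c+2}$. So it is the boundary of a class
\[
z\in\TT(E_{[p_0+1,c]})_{i_0+p_0+1,\,r+w-1}.
\]
For $p>p_0$, the space $H_p$ lives in degrees at most $p+w-1$. So at the position of $z$ we have
\[
(H_p\otimes X)[p]=(H_p)_{p+w-1}\otimes X_{i_0+p_0+1-p,\,r}.
\]
By the choice of $i_0$, every $p\ge p_0+2$ is inactive there. Thus at level $d_2$ the class $z$ comes from $E_{p_0+1}$. By (i), at level $d_1$ it comes from $(H_{p_0+1})_e\otimes X_0$. We have shown that for every $x\in X_0$ there are $x_v\in X_0$ with
\[
\epsilon(x)=\sum_v\delta_v(x_v)\quad\text{in }\TT(E).
\]
Sections commute with each other up to permuting tensor factors. Applying this identity $\ell$ times, we see that $\epsilon^\ell(x)$ is a sum of images of elements of $X_0$ under tensor products of $\ell$ of the $\delta_v$. By (ii), $x=0$. This contradicts $X_0\neq0$, and proves (b).
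\end{proof}

\begin{theorem}\label{dich}
If $M\in\DD$ is not small, then $w\ge W$, and there is a constant $C'$ with $r_M(n)\ge wn-C'$ for all large $n$.
\end{theorem}

\begin{proof}
Take $N=AM$ as in Lemma \ref{rec}. If $w\le W-1$, then (a) shows by induction that $N$ is small. So $w\ge W$. Since $N$ is not small, there is $n_0$ with $r_N(n_0)>(W-1)n_0+C$. By (b) and induction, $r_N(n)\ge r_N(n_0)+w(n-n_0)$ for all $n\ge n_0$. Now apply \eqref{pure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M=S/I$. By \cite[Corollaries 4.6 and 4.7]{LNNR}, $r_M(n)$ is bounded above by a linear function. Let $W\ge0$ be the least integer with $r_M(n)\le Wn+O(1)$. If $W=0$, the theorem holds with $J=\mm$. Otherwise $M$ is not small, and Theorem \ref{dich} gives $w=W$ and the lower bound.

It remains to show that the ideal of $Q^*$ has the last property. Let $f\in I_m$ be homogeneous, and let $\delta$ be the section $f$ of $[S_m/\mm^{\deg f+1}]$. Let $\phi:\Phi\to\one$ be the fiber of $\delta$. Since $\delta M=0$, the map $\phi^\ell(AM)$ is a split epimorphism for every $A$. If $\delta$ did not vanish at $\eta$, then $\phi$ would vanish at $\eta$, and this would contradict Proposition \ref{key}. So $f$ is zero in $Q^{\otimes m}/\mm^{\deg f+1}Q^{\otimes m}$. Hence it is zero in $\mathrm{gr}_\mm(Q^{\otimes m})=(Q^*)^{\otimes m}$.
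\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
We first work with one row, $S'_n=\kk[x_1,\dots,x_n]$. Let $O=\kk[a_1,\dots,a_s]$ be standard graded, and fix $\nu>\deg P$. For $U\subset[s]$ and $e\in\{1,\nu\}$ put
\[
R_n^{U,e}=(O\otimes S_n')\Big/\Big(x_j\prod_{u\in U}(x_j-a_u)^e:\ 1\le j\le n\Big).
\]
The surjections $R^{U,e}\to R^{U\setminus u,e}$ form a cube. Let $\mathcal R^e$ be its total complex, with $R^{U,e}$ in degree $|U|$. The kernels of the maps in direction $u$ are killed by $\prod_j(x_j-a_u)^e$. So the homology of $\mathcal R_n^e$ is finite over $S_n'$. It is also a finitely generated FI-module over $O\otimes S'$, and hence over $S'$.

The differential operator $P(a_1\partial_{a_1},\dots,a_s\partial_{a_s})$ is $S'_n$-linear, has degree zero, and has order less than $\nu$. It therefore induces a map $\mathcal R^\nu\to\mathcal R^1$. Let $\mathcal C$ be the cone.

For $U\ne\emptyset$, the Koszul resolution shows that $\Tor_i^{S'_n}(R_n^{U,e},\kk)$ lives in degrees at least $2i$. For $U=\emptyset$, the module is $O$, with all $x_j$ acting as zero. On $O$ our operator multiplies $a^m$ by $P(m)$. Hence, for $j\le i-s-3$ and $1\le i\le n$,
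\[
\Tor_i^{S'_n}(\mathcal C_n,\kk)_{i+j}\ne0\iff j\in Y\cup(Y-1).
\]
Resolve $\mathcal C$ by finitely generated free modules, and let $M$ be the cokernel of the differential into degree $q=s+2$. Then $\Tor_i(M_n,\kk)=\Tor_{i+q}(\mathcal C_n,\kk)$ for $i\ge1$.

Choose $m\ge2$ such that $M_n$ is generated by $M_m$ for $n\geq m$, and let $d_1,\dots,d_b$ be the degrees of generators of $M_m$. For $d\gg0$ there are pairwise incomparable partitions $\lambda^1,\dots,\lambda^b$, each with $m$ distinct parts, such that $|\lambda^u|=d_u+d$. Add a second row $y_1,\dots,y_n$, and let $I'_n\subset S_n$ be generated by the orbits of the monomials $y^{\lambda^u}$. Then $I'/(y)I'$ is a free FI-module over $S'$. It maps to $M(-d)$, surjectively for $n\ge m$. Let $I_n$ be the kernel of $I_n'\to M_n(-d)$. This is a symmetric chain.

Since $I_n'$ is generated by monomials in $y$, we have $\Tor_i^{S_n}(I'_n,\kk)=0$ for $i\ge n$. So for $i\geq n\geq m$,
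\[
\Tor_i^{S_n}(I_n,\kk)\cong\bigoplus_{u=0}^n\Tor^{S'_n}_{i+1-u}(M_n(-d),\kk)\otimes{\textstyle\bigwedge^u}\big(\kk(-1)^n\big).
\]
This gives the statement with $j_0=q+d+1$ and $C$ large.
\end{proof}

\section{Proof of Proposition \ref{key}}

\subsection{Generators}
In this subsection and the next we ignore the gradings on modules. This is harmless. If a morphism of $\DD$ is zero in the ungraded derived category, then it is zero in $\DD$: resolve its source by graded free modules and take the degree zero part of a null-homotopy.

A {\bf family} is an integral projective $\kk$-scheme $X$ with a quotient $\FF$ of $\OO_X\otimes B$ by an ideal, such that $\FF$ is flat over $X$. Every $x\in X$, closed or not, defines a point. For $g\ge0$ and a bounded complex $\mathcal N$ of quasi-coherent sheaves, define a complex of modules, by means of a \v Cech complex, as
\[
P_g(\mathcal N)(T)=\bigoplus_{[g]\hookrightarrow T}R\Gamma\big(X,\mathcal N\otimes S_g\otimes\FF^{\otimes T\setminus[g]}\big).
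\]
If $\mathcal N$ is a coherent sheaf, this has finitely generated homology. To see this, embed $X$ in a projective space. Any finitely generated sheaf of modules there is a quotient of a finite sum of sheaves $\OO(-e)\otimes F$ with $F$ free, and the kernel is again finitely generated. Now use descending induction on the cohomological degree.

\begin{lemma}\label{gen}
Every finitely generated module $E$ lies in the thick subcategory generated by finitely many complexes $P_g(\OO_X)$.
\end{lemma}

\begin{proof}
Let $\mathfrak p$ be the annihilator of $E\neq0$, that is, the set of all $f\in S_m$, $m\geq0$, whose insertion is zero on $E$. It is a submodule of the module $S$. By noetherian induction, we may assume the lemma for all modules with larger annihilator.

Suppose $f\otimes f'\in\mathfrak p$ with $f,f'\notin\mathfrak p$. The submodule generated by the insertions of $f$ is killed by $f'$, and the quotient by it is killed by $f$, so we are done. We may therefore assume that there are no such $f,f'$.

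We work with modules killed by $\mathfrak p$, and put $R=S/\mathfrak p$. Call a module {\it torsion} if each of its elements is killed by the insertion of some $f\notin\mathfrak p$. The induction hypothesis covers finitely generated torsion modules. Let $\bar{\mathcal A}$ be the Serre quotient by torsion modules. The functor $\Sigma$ acts on it. Put
\[
F_g(T)=\bigoplus_{[g]\hookrightarrow T}S_g\otimes R(T\setminus[g]).
\]

{\bf Step 1: the generic point.}
The module $R$ is torsion-free and its proper quotients are torsion, so it is simple in $\bar{\mathcal A}$. Let $\gamma:R\to R$ and $y:R\to\Sigma^nR$ be morphisms in $\bar{\mathcal A}$, represented by maps defined on $f\neq0$ and $f'\neq0$ respectively. Both $(\Sigma^n\gamma)\circ y$ and $y\circ\gamma$ send $f\otimes f'$ to $\gamma(f)\otimes y(f')$, so they agree. Hence $K=\mathrm{End}_{\bar{\mathcal A}}(R)$ is a field, and $\Sigma$ is $K$-linear on sums of copies of $R$.

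The object $\Sigma R$ is the sum of the images of the insertions $R\to\Sigma R$ of elements of $B$. Hence $\Sigma R\cong Q\otimes_KR$, where $Q=\Hom_{\bar{\mathcal A}}(R,\Sigma R)$ is a quotient $(K\otimes B)/J$.

Let $\mathcal G$ be either $R$, or a $K$-linear module for which insertion induces an isomorphism $Q\otimes_K\mathcal G\cong\Sigma\mathcal G$ in $\bar{\mathcal A}$. Put $N=\Hom_{\bar{\mathcal A}}(R,\mathcal G)$. An element of $\mathcal G(T)$ defines by insertion a morphism $R\to\Sigma^{|T|}\mathcal G\cong Q^{\otimes T}\otimes_K\mathcal G$. This gives a map of modules
\begin{equation}\label{sat}
\mathcal G\to N\otimes_KQ^{\otimes\bullet}
\end{equation}
with torsion kernel. Its cokernel is torsion too: if $y\in N$ is defined on $f\neq0$, then $y(f)$ maps to $y\otimes f$. In particular, $R\to Q^{\otimes\bullet}$ is an isomorphism in $\bar{\mathcal A}$.

{\bf Step 2: reduction to the $F_g$.}
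Let $E_K$ be the quotient of $K\otimes E$ by the insertions of $J$. The map $E\to E_K$ is an isomorphism in $\bar{\mathcal A}$. This holds for $F_g$ by Step 1, and in general by right exactness.

Let $\mathcal E$ be any finitely generated $K$-linear module in which insertion factors through $Q$, and put $\Delta\mathcal E=\mathrm{coker}(Q\otimes_K\mathcal E\to\Sigma\mathcal E)$. The kernel of this map is torsion. Indeed, suppose $\sum_{i=1}^sq_i\otimes e_i$ maps to zero, with the $q_i$ linearly independent. Inserting $q_2,\dots,q_s$ and antisymmetrizing shows that $q_1\wedge\dots\wedge q_s$ kills $e_1$. By Step 1, $e_1$ is torsion, and the same holds for the other $e_i$. So $\Delta$ is exact modulo torsion.

If $\mathcal E$ is generated on sets of size at most $g$, then $\Delta^{g+1}\mathcal E=0$. Define the {\it degree} of $\mathcal E$ as the largest $g$ such that $\mathcal G=\Delta^g\mathcal E$ is not torsion. Then \eqref{sat} applies to $\mathcal G$, and $N$ is a module over $(K\otimes S_g)\rtimes\mathfrak S_g$. It is finitely generated. Indeed, the image of \eqref{sat} lies in $N_0\otimes Q^{\otimes\bullet}$ for a finitely generated $N_0\subset N$, and $(N/N_0)\otimes Q^{\otimes\bullet}$ is both torsion and torsion-free.

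For each $g$-element subset $U\subset T$, compose $\mathcal E(T)\to\mathcal G(T\setminus U)$ with \eqref{sat}. This gives a map of modules
\[
\mathcal E(T)\to\bigoplus_{U\subset T,\ |U|=g}N(U)\otimes Q^{\otimes T\setminus U},
\]
where $N(U)$ is $N$ with its columns labelled by $U$. Applying $\Delta^g$ gives back \eqref{sat}, so the kernel and cokernel have smaller degree. Since $N$ has finite projective dimension, the target has a finite resolution by summands of finite sums of $(F_g)_K$.

By induction on the degree, $E$ is obtained in $\bar{\mathcal A}$ from the $F_g$ by short exact sequences and summands. Exact sequences of noetherian objects of $\bar{\mathcal A}$ are represented by exact sequences of finitely generated modules. So $E$ lies in the thick subcategory generated by the $F_g$ and finitely generated torsion modules.

{\bf Step 3: a projective model.}
The ideal $J$ is defined over a finitely generated subfield $K_0\subset K$, with quotient $Q_0$. Its projective closure defines a $K_0$-point of a Hilbert scheme of $\mathbb P^c$. Taking the closure of the graph, we obtain a family $(X,\FF)$ with function field $K_0$ and generic fiber $Q_0$.

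For a nonempty affine open set $O\subset X$, flatness gives $R\subset\FF^{\otimes\bullet}(O)\subset Q^{\otimes\bullet}$. So $R\to\FF^{\otimes\bullet}(O)$ is an isomorphism in $\bar{\mathcal A}$. The \v Cech complex now shows that the cone of $F_g\to P_g(\OO_X)$ has torsion homology. This homology is finitely generated, so the induction hypothesis completes the proof.
\end{proof}

\subsection{Nilpotence}
For a family, define $\Theta\fib\FF$ by replacing $h_m$ by $\FF^{\otimes m}$. This is a perfect complex on $X$, and its derived fiber at $x$ is $\Theta\fib x$. There is an isomorphism, natural in $\Theta$ and $\mathcal N$,
\begin{equation}\label{taylor}
\Theta P_g(\mathcal N)\cong\bigoplus_{I\subset[g]}P_{g-|I|}\big((\Der^{|I|}\Theta)\fib\FF\otimes\mathcal N\big).
\end{equation}
For $\Theta=h_m$ it sorts the injections $[g]\to T\sqcup[m]$ by the preimage $I$ of $[m]$.

We say that a morphism $\sigma$ {\bf vanishes to order $g$} at $\eta$ if $\sigma,\Der\sigma,\dots,\Der^g\sigma$ vanish at $\eta$. By the Leibniz rule, this property is preserved by tensoring with any operation. Also, if $\sigma$ vanishes at $\eta$, then $\sigma^{g+1}$ vanishes to order $g$ there.

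\begin{lemma}\label{nil}
Let $M\in\DD$, and let $\Psi$ be a set of morphisms of $\UU$ that contains $\mathrm{id}_\one$ and is closed under tensor products.
\begin{enumerate}
\item[(i)] If at every point some member of $\Psi$ vanishes, then $\psi M=0$ for some $\psi\in\Psi$.
\item[(ii)] Let $\eta$ be a point, and suppose that at every point not equivalent to $\eta$ some member of $\Psi$ vanishes. Then there are $g$ and $\ell\geq1$ with the following property. If $\sigma$ is a composite of $\ell$ morphisms that vanish to order $g$ at $\eta$, then $(\sigma\otimes\psi)M=0$ for some $\psi\in\Psi$.
\item[(iii)] For every $\Theta\in\UU$ there is a rectangle $\lambda$ such that a tensor power of $\Sch_\lambda\Theta$ kills $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{gen}, $M$ is built from finitely many complexes $P_g(\OO_X)$. For (iii), choose $\lambda$ so large that $\Sch_\lambda\Theta$ vanishes at all points of these families, and apply \eqref{taylor} to a high tensor power.

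For (i) and (ii), Lemma \ref{ghost} reduces us to $M=P_g(\OO_X)$. We use induction on $\dim X$. For a nonzero ideal $\mathcal I\subset\OO_X$, the complex $P_g(\OO_X/\mathcal I)$ is built from the complexes $P_g(\OO_{X'})$ with $X'\subset V(\mathcal I)$ integral.

Suppose that the maps $(\Der^i\rho)\fib\FF$, $i\le g$, are zero in the derived category of a nonempty open set $O$. By Deligne's formula for morphisms on an open set, they become zero on $X$ after composing with $\mathcal I\to\OO_X$, for some ideal $\mathcal I$ with $V(\mathcal I)=X\setminus O$. By \eqref{taylor}, $\rho$ then satisfies the first hypothesis of Lemma \ref{ghost} for the triangle
\begin{equation}\label{tri}
P_g(\mathcal I)\to P_g(\OO_X)\to P_g(\OO_X/\mathcal I).
\end{equation}

Let $\xi$ be the generic point of $X$. If some $\psi\in\Psi$ vanishes at $\xi$, take $\rho=\psi^{g+1}$ and apply the induction hypothesis to the last term of \eqref{tri}. This proves (i), using the hypothesis only at points of $X$. It also proves (ii) when $\xi$ is not equivalent to $\eta$.

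Now let $\xi$ be equivalent to $\eta$, and take $\ell=\dim X+1$. Let $\sigma$ be the composite of a chain $\Theta_\ell\to\dots\to\Theta_0$ as in (ii). Let $O$ be the open set where the fibers of all $(\Der^i\Theta_j)\fib\FF$, $i\le g$, have homology of the generic dimension. On $O$ these complexes have locally free homology, and the derivatives of the maps in the chain induce zero on it. So these maps are locally zero in the derived category.

The set $O$ is covered by $\ell$ affine open sets, and on each of them the maps are zero. By the Mayer--Vietoris triangles, their composite is zero on $O$. Take $\rho=\sigma$. No point of $X\setminus O$ is equivalent to $\eta$, so by the proof of (i) some $\psi\in\Psi$ is zero on the last term of \eqref{tri}. Lemma \ref{ghost} gives $(\sigma\otimes\psi)M=0$.
\end{proof}

\subsection{Separating points}

\begin{lemma}\label{mis}
Suppose $Z\in\UU$ does not vanish at $\eta$. There are a section $\delta:\one\to\Theta$ and a morphism $\pi:\Theta\to\Theta'$, whose cone is a shift of $Z$, such that $\pi\circ\delta$ vanishes at $\eta$ and $\delta$ does not.
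\end{lemma}

\begin{proof}
After a shift, we may assume $H_0(Z\fib\eta)\ne0$. Represent $Z$ by $P$. For large $d$, let $Z'$ be the quotient of $P^{<d}$ consisting of the terms of nonnegative homological degree. By Lemma \ref{trunc}, $Z\to Z'$ is injective on $H_0$ at $\eta$.

The space $H_0(Z'\fib\eta)$ has a basis consisting of sections $v_1,\dots,v_s$. We may assume that some class coming from $Z$ has a nonzero coefficient at $v_s$. Let $\Theta$ be the cone of $(v_1,\dots,v_{s-1}):\one^{\oplus(s-1)}\to Z'$, and let $\delta=v_s$. Let $\Theta'$ be the cone of $Z\to\Theta$. At $\eta$, the section $\delta$ is nonzero and comes from $Z$.
\end{proof}

In particular, for two inequivalent points there is a section that vanishes at exactly one of them. Indeed, take $Z$ vanishing at exactly one of the points, and apply the lemma at the other. Then $\delta$ or $\pi\circ\delta$ works.

\begin{lemma}\label{pureeq}
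Suppose that the same pure operations vanish at $\eta$ and at $\eta'$, and that $\kappa$ is not among them. Then $\eta$ and $\eta'$ are equivalent.
\end{lemma}

\begin{proof}
By applying Schur functors, we see that pure operations have homology of the same dimension at both points. So a morphism $[G']\to[G]$ induced by a map of finite-dimensional $S_m$-modules vanishes at both points or at neither.

Let $v\in G$ be homogeneous. By \eqref{AR}, for $e\gg0$ the morphism $[S_m/\mm^e]\to[G]$ given by $v$ vanishes at $\eta$ if and only if $v$ is zero in $G\otimes_{S_m}Q^{\otimes m}$. Apply this to $v_1\wedge\dots\wedge v_s\in G^{\otimes s}$. It shows that the same finite sets of homogeneous elements of $G$ are linearly independent at both points. This extends to elements of a direct sum of such spaces with different $m$. Indeed, we can tensor the summands with copies of $Q/\mm Q=K$ to make all the $m$ equal.

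Now let $\Theta\in\UU$. By Lemma \ref{trunc}, $\dim H(\Theta\fib\eta)$ is the rank of $H(P^{<d'}_\eta)\to H(P^{<d}_\eta)$. This rank is determined by the ranks of the differentials of these two complexes and of the cone of the map between them. Each of those ranks is the dimension of the span of finitely many homogeneous elements as above. So it is the same at $\eta'$.
\end{proof}

A {\bf prime} of $\UU$ is a proper thick tensor ideal whose complement is closed under tensor products. The operations vanishing at a point $\eta$ form a prime $\PP_\eta$.

\begin{lemma}\label{sep}
Let $M\in\DD$, let $\PP$ be a prime containing all operations that kill $M$, and let $\eta$ be a point with $\PP_\eta\ne\PP$. There is a morphism $\chi$ that vanishes at $\eta$, whose cone lies in $\PP$, and whose source does not lie in $\PP$.
\end{lemma}

\begin{proof}
If some $A\notin\PP$ vanishes at $\eta$, take $\chi=\mathrm{id}_A$. Otherwise some $Z\in\PP$ does not vanish at $\eta$. Take $\delta$ and $\pi$ from Lemma \ref{mis}, and put $\delta'=\pi\circ\delta$. The maps $\Theta\to\Theta'$ and $\Theta_\delta\to\Theta'_{\delta'}$ have cones in $\PP$, and so do all their Schur functors.

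By Lemma \ref{nil}(iii), there are $a,b\ge1$ with $\Sch_{(b^a)}\Theta\in\PP$. Choose them with $a+b$ minimal.

Suppose $\Sch_{(b^{a-1})}\Theta_\delta\notin\PP$. The morphism $\alpha$ of \eqref{ab} is injective at $\eta$ and has its target in $\PP$. Let $\chi$ be the map from its fiber to its source.

Otherwise $a\ge2$ and $\Sch_{(b^{a-1})}\Theta'_{\delta'}\in\PP$, while $\Sch_{((b-1)^{a-1})}\Theta'\notin\PP$ by minimality. The morphism $\beta$ of \eqref{ab} between these operations is surjective at $\eta$. Let $\chi$ be the map from its target to its cone.
\end{proof}

For the next lemma, fix $M\in\DD$, a thick tensor ideal $\NN$ of $\UU$, and a set $\MM$ of operations that contains $\one$ and is closed under tensor products. Let $\langle\NN M\rangle$ be the thick subcategory of $\DD$ generated by all $ZM$ with $Z\in\NN$. It is stable under $\UU$. Call a morphism $\sigma$ {\bf null} if $(\sigma\otimes A)M$ is zero modulo $\langle\NN M\rangle$ for some $A\in\MM$. Call a point {\bf admissible} if all members of $\NN$ vanish at it and no member of $\MM$ does.

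\begin{lemma}\label{local}
If $\psi$ vanishes at every admissible point, then a tensor power of $\psi$ is null.
\end{lemma}

\begin{proof}
Let $\mathfrak I$ be the set of $\Theta$ such that $(\psi^k\otimes\Theta)M$ is zero modulo $\langle\NN M\rangle$ for some $k$. By Lemma \ref{ghost}, it is a thick tensor ideal. It contains $\NN$ and all operations that kill $M$. Suppose that it does not meet $\MM$.

Choose a maximal tensor-closed set $\MM'\supset\MM$ disjoint from $\mathfrak I$. By \cite[Lemma 2.2]{Ba}, there is a prime $\PP\supset\mathfrak I$ disjoint from $\MM'$. By maximality, $\MM'$ is the complement of $\PP$. Maximality also shows that each $Z\in\PP$ satisfies $Z^e\otimes A'\in\mathfrak I$ for some $e$ and some $A'\notin\PP$.

At a point with $\PP_\eta=\PP$, the morphism $\psi$ vanishes. At every other point, Lemma \ref{sep} applies. Lemma \ref{nil}(i) therefore gives $(\psi^k\otimes\chi)M=0$, where $\chi$ has source $A\notin\PP$ and cone $Z\in\PP$.

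Let $\Theta$ be the target of $\psi^k$. Then $(\psi^k\otimes A)M$ lifts along the morphism of operations $\Theta\otimes Z[-1]\to\Theta\otimes A$. Applying this lift to one tensor factor at a time, we see that $(\psi^k\otimes A)^eM$ factors through $(\Theta\otimes Z[-1])^eM$. Choose $e$ and $A'\notin\PP$ with $Z^e\otimes A'\in\mathfrak I$. Tensoring with $A'$ and a further power of $\psi$ shows that $A^e\otimes A'\in\mathfrak I$. This contradicts $A^e\otimes A'\notin\PP$.
\end{proof}

\subsection{Vanishing of derivatives}

\begin{lemma}\label{marks}
Let $\tau:\Theta'\to\Theta$ vanish at $\eta$, and let $g\ge0$. There are pure operations $A$ and $Z$, and a morphism $\chi:\Theta\otimes A\to\tilde\Theta$, such that
\begin{enumerate}
\item[(i)] $Z$ vanishes at $\eta$ and $A$ does not;
\item[(ii)] the cone of $\chi$ lies in the thick tensor ideal generated by $Z$;
\item[(iii)] $\chi\circ(\tau\otimes A)$ vanishes to order $g$ at $\eta$.
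\end{enumerate}
\end{lemma}

\begin{proof}
Represent $\Theta'$ by a bounded complex of finite-dimensional right modules. Choose $d\geq1$ such that $\mm^d$ kills all its terms, and put $G=B/\mm^d$, a module over $S_1$. There is a morphism
\[
\mu:[G]\otimes\Der\Theta'\to\Theta'.
\]
On the summand $G\otimes\Theta'(T\sqcup\{*\})$, it multiplies in the column $*$ and then restricts to $T$. On the summand $G\otimes\Theta'((T\setminus t)\sqcup\{*\})$, it multiplies in the column $*$ and then renames $*$ as $t$. We have $\Der[G]=G\otimes\one$. The restriction of $\Der\mu$ to $\Der[G]\otimes\Der\Theta'$ is the multiplication map $G\otimes\Der\Theta'\to\Der\Theta'$, which is a split surjection.

Let $\lambda$ be the smallest rectangle such that $Z=\Sch_\lambda[G]$ vanishes at $\eta$. Let $\lambda^-$ be $\lambda$ with its corner box removed. Then $A_0=\Sch_{\lambda^-}[G]$ does not vanish at $\eta$. The Specht module of $\lambda$ restricts to that of $\lambda^-$, so there is an inclusion $Z\to[G]\otimes A_0$. By Frobenius reciprocity, the first component of
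\begin{equation}\label{frob}
\Der Z\to(\Der[G]\otimes A_0)\oplus([G]\otimes\Der A_0)
\end{equation}
is an isomorphism.

Put $A=A_0^{g+1}$. For each of the $g+1$ copies of $A_0$, this inclusion and $\mu$ give a morphism $Z\otimes\Der\Theta'\otimes A_0^g\to\Theta'\otimes A$. Let $\nu$ be the composite of their sum with $\tau\otimes A$, and let $\chi$ be the map to the cone of $\nu$. Then (i) and (ii) hold. For (iii), we show that for $i\le g$ the image of $\Der^i(\tau\otimes A)$ at $\eta$ lies in the image of $\Der^i\nu$.

The Leibniz rule decomposes $\Der^i(\Theta'\otimes A)$ according to the factor on which each of the $i$ derivatives falls. We use induction on the number $e$ of derivatives that fall on $\Theta'$. If $e=0$, the summand maps to zero at $\eta$, because $\tau$ vanishes there.

Let $e>0$. Choose a copy of $A_0$ that receives no derivative, and choose one derivative that falls on $\Theta'$. Consider the summand of $\Der^i(Z\otimes\Der\Theta'\otimes A_0^g)$, for this copy, in which the chosen derivative falls on $Z$, the other $e-1$ fall on $\Der\Theta'$, and the rest are unchanged. By \eqref{frob}, it maps to the sum of two summands of $\Der^i(\Theta'\otimes A)$. The first is the given one, and that component is a split surjection. The second has $e-1$ derivatives on $\Theta'$, so the induction hypothesis covers it.
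\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\mathfrak A$ be the thick tensor ideal of all $\Theta$ such that $\Theta M$ is small. Choose a maximal tensor-closed set $\MM$ of pure operations that contains $\one$ and is disjoint from $\mathfrak A$. By \eqref{kappa}, $\kappa\in\MM$. Let $\NN$ be the thick tensor ideal generated by the pure operations outside $\MM$. We use the words null and admissible with respect to these $\MM$ and $\NN$.

\medskip\noindent{\bf Claim.} {\it If $\sigma_1,\dots,\sigma_s$ are null, there is a pure operation $A$ such that $AM$ is not small and all $\sigma_i(AM)$ are zero modulo small objects.}
\medskip

There are $A_0\in\MM$ and pure operations $Z_1,\dots,Z_q\notin\MM$ such that every $(\sigma_i\otimes A_0)M$ factors through the thick subcategory generated by the objects $\Theta Z_uM$, $\Theta\in\UU$. By maximality of $\MM$, some power of each $Z_u$, tensored with a member of $\MM$, lies in $\mathfrak A$. So there is a monomial $Z$ in the $Z_u$, possibly $\one$, of maximal degree such that $Z\otimes A'\notin\mathfrak A$ for all $A'\in\MM$. For each $u$, choose $A_u\in\MM$ with $Z_u\otimes Z\otimes A_u\in\mathfrak A$. Then $A=Z\otimes A_0\otimes A_1\otimes\dots\otimes A_q$ proves the claim.

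In particular, $\mathrm{id}_\one$ is not null. By Lemma \ref{local}, there is an admissible point $\eta$, and $\kappa\fib\eta\neq0$. By Lemma \ref{pureeq}, all admissible points are equivalent to $\eta$. Thus every morphism that vanishes at $\eta$ has a null tensor power.

Let $\Psi$ be the set of morphisms $\psi$ such that $\sigma$ is null whenever $\sigma\otimes\psi$ is null. It contains $\mathrm{id}_\one$ and is closed under tensor products. We check the hypothesis of Lemma \ref{nil}(ii). Let $\eta'$ be a point not equivalent to $\eta$. Take a section $\delta$ that vanishes at exactly one of the two points, and let $\phi:\Phi\to\one$ be its fiber.

\begin{itemize}
\item If $\delta$ vanishes at $\eta$, some $\delta^k$ is null. Let $\psi$ be the map from the fiber of $\delta^k$ to $\one$. For some $A\in\MM$, the map $(\psi\otimes A)M$ is a split epimorphism modulo $\langle\NN M\rangle$.
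\item If $\delta$ does not vanish at $\eta$, then $\phi$ does, so some $\phi^k$ is null. Let $\psi$ be the map from $\one$ to the cone of $\phi^k$. For some $A\in\MM$, the map $(\psi\otimes A)M$ is a split monomorphism modulo $\langle\NN M\rangle$.
\end{itemize}

In both cases $\psi\in\Psi$, and $\psi$ vanishes at $\eta'$. Let $g$ and $\ell$ be given by Lemma \ref{nil}(ii). Then every composite of $\ell$ morphisms that vanish to order $g$ at $\eta$ is null.

Finally, let $\sigma=\tau_1\circ\dots\circ\tau_\ell$, where each $\tau_j:\Theta_j\to\Theta_{j-1}$ vanishes at $\eta$. We show the following by descending induction on $j$. There are $A\in\MM$ and a morphism $\chi:\Theta_j\otimes A\to\tilde\Theta$ with cone in $\NN$ such that
\[
\chi\circ\big((\tau_{j+1}\circ\dots\circ\tau_\ell)\otimes A\big)
\]
is a composite of $\ell-j$ morphisms that vanish to order $g$ at $\eta$.

For $j=\ell$, take $A=\one$ and $\chi=\mathrm{id}$. Given $A$ and $\chi$ for some $j\geq1$, a homotopy pushout gives $\tau'\circ\chi=\chi'\circ(\tau_j\otimes A)$, where the cone of $\chi'$ lies in $\NN$. Both $\chi$ and $\chi'$ are isomorphisms at $\eta$, so $\tau'$ vanishes at $\eta$. Apply Lemma \ref{marks} to $\tau'$. Its two pure operations lie in $\MM$ and in $\NN$ respectively, because $\eta$ is admissible. Tensoring the morphisms already constructed with the first of them gives the statement for $j-1$.

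For $j=0$, we find that $\chi\circ(\sigma\otimes A)$ is null. Since the cone of $\chi$ lies in $\NN$, the morphism $\sigma$ is null. The Claim completes the proof.
\end{proof}

\section{Questions and Problems}

\subsection*{Other fields and other symmetries}
Our proof uses Schur functors, so it needs both characteristic zero and the full symmetric groups.

\begin{question}
Does Theorem \ref{main} hold in positive characteristic? Does it hold for chains of homogeneous ideals that are only stable under increasing maps?
\end{question}

\subsection*{The slope}
For monomial ideals in one row, the slope can be read from the generators \cite{Mu,Ra}. In our proof, the ideal $J$ of Theorem \ref{main} comes from a maximality argument.

\begin{question}
Can $W$ be computed from a finite set of generators of the chain?
\end{question}

\subsection*{One row}
The modules in the proof of Theorem \ref{wild} involve one row of variables. The second row is only used to turn them into ideals.

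\begin{question}
In characteristic zero, is there a symmetric chain of ideals with $c=1$ whose Betti tables have no limit shape?
\end{question}

\end{document}
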